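\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Aff}{\operatorname{Aff}}

\title[The Kleinian Markus conjecture in two cases]{A short proof of the Kleinian Markus conjecture for solvable and rank-one holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaf, Galiay and Hanounah showed that a domain of $\R^d$ divided by a group of volume-preserving affine maps is all of $\R^d$, provided that the group is virtually solvable or that its linear part lies virtually in a semisimple group of real rank one. We give simpler proofs of both statements. In the solvable case, a syndetic hull preserves the domain and is transitive on $\R^d$. In rank one, an inclusion between ellipsoids replaces the study of the boundary of the domain.
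\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed affine manifold has \emph{parallel volume} when its holonomy lies in the subgroup $\SL_d(\R)\ltimes\R^d$ of the affine group $\Aff(\R^d)$. Markus conjectured that such a manifold is always complete.

This note concerns quotients of \emph{domains}, that is, of nonempty connected open sets $\Omega\subset\R^d$. We say that a discrete group $\Gamma\leq\Aff(\R^d)$ \emph{divides} $\Omega$ if it preserves $\Omega$ and its action there is free, properly discontinuous and cocompact. For the manifolds $\Gamma\backslash\Omega$, the question becomes the \emph{Kleinian Markus conjecture}: no domain other than $\R^d$ is divided by a subgroup of $\SL_d(\R)\ltimes\R^d$. Throughout, $L(\gamma)$ denotes the linear part of an affine map $\gamma$.

\subsection{State of the art}

Fried, Goldman and Hirsch \cite{FGH81} proved the Markus conjecture for nilpotent holonomy. Goldman and Hirsch \cite{GH86} treated solvable holonomy of rank at most $d$. They also showed that parallel volume forces the Zariski closure of the holonomy to be transitive on $\R^d$.

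Carri\`ere \cite{Car89} settled the flat Lorentzian case by studying how ellipsoids degenerate under the holonomy. In the Kleinian setting, this method was adapted to $\mathrm U(n,1)$ and $\SO(3,\mathbb C)$ by Tholozan \cite{Tho15}, and to $\SO(2,2)$ by Diaf, Galiay and Hanounah \cite{DGH26a}. In \cite{DGH26b}, the same three authors dealt with all virtually solvable groups and all rank-one groups. Theirs are the only earlier proofs of these two results that we know.

\subsection{Main results}

We give new proofs of Theorems A and B of \cite{DGH26b}.

\begin{thmx}[Diaf--Galiay--Hanounah]\label{thm:solvable}
If a virtually solvable subgroup $\Gamma$ of $\SL_d(\R)\ltimes\R^d$ divides a domain $\Omega$, then $\Omega=\R^d$.
\end{thmx}

\begin{thmx}[Diaf--Galiay--Hanounah]\label{thm:rankone}
Let $\rho\colon G\to\GL_d(\R)$ be a faithful representation of a connected semisimple Lie group of real rank one. If a subgroup $\Gamma$ of $\rho(G)\ltimes\R^d$ divides a domain $\Omega$, then $\Omega=\R^d$.
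\end{thmx}

If $\Gamma$ divides $\Omega$, then so do its finite-index subgroups. Hence Theorem \ref{thm:rankone} also applies when $L(\Gamma)$ is only virtually contained in $\rho(G)$.

\subsection{Outline of the proof}

We keep the overall plan of \cite{DGH26b}: a solvable $\Gamma$ is viewed as a lattice in a connected group $S$, its \emph{syndetic hull}, and the rank-one case is reduced to the solvable one through a parabolic subgroup. The main step of each part is different.

For Theorem \ref{thm:solvable}, the argument of \cite{DGH26b} proceeds without knowing that $S$ preserves $\Omega$. Poincar\'e recurrence and a theorem of D'Ambra show that stabilizers of points of $\Omega$ have compact identity component. This bounds the cohomological dimension of $\Gamma$, and the completeness theorem \cite[Theorem 3.5]{GH86} is then invoked. We also play finite covolume against proper discontinuity, but through a direct count, which shows that $S$ does preserve $\Omega$.

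\begin{propx}\label{prop:invariant}
Let $\Gamma$ be a lattice in a connected Lie group $S$ acting continuously on a manifold $Y$. Every $\Gamma$-invariant open set $\Omega\subset Y$ on which $\Gamma$ acts properly discontinuously and cocompactly is $S$-invariant.
\end{propx}

Stokes' formula shows that $S$ is transitive on $\R^d$, and Theorem \ref{thm:solvable} follows. Neither cohomological dimension nor any earlier completeness theorem is needed.

For Theorem \ref{thm:rankone}, the argument of \cite{DGH26b} constructs flat discs in $\partial\Omega$, proves that they are unique, and extends them to parallel affine subspaces. It relies on the Bruhat decomposition for the transversality and the stabilizers of their possible directions. We do not describe $\partial\Omega$ at all, and find the parabolic subgroup directly.

\begin{propx}\label{prop:fixed}
Under the hypotheses of Theorem \ref{thm:rankone}, either $\Omega=\R^d$, or $L(\Gamma)$ fixes a point at infinity of the symmetric space $X$ of $G$.
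\end{propx}

To prove this, we map $\Omega$ equivariantly to $X$. If two bounded sequences in $\Omega$ had images with distinct limits at infinity, we could push them onto each other in finitely many steps without changing those limits, which is absurd. So there is only one such limit, and it is fixed. The steps are taken inside the ellipsoids of Carri\`ere and Tholozan.

\subsection{Organization of the paper}

Section \ref{sec:solvable} contains the proofs of Proposition \ref{prop:invariant} and Theorem \ref{thm:solvable}, and Section \ref{sec:rankone} those of Proposition \ref{prop:fixed} and Theorem \ref{thm:rankone}. The results we quote are classical facts about Lie groups, fibre bundles and symmetric spaces, and are stated where they are needed.

\section{The solvable case}\label{sec:solvable}

\subsection{Invariance of the domain}

We begin with the counting argument.

\begin{proof}[Proof of Proposition \ref{prop:invariant}]
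Write $\Omega=\Gamma C$ with $C$ compact, and fix $x\in\Omega$. We claim that the closed set
$$
T=\{g\in S: gx\in C\}
$$
is compact.

Choose a compact neighborhood $W$ of the identity in $S$ such that $C'=WC$ is contained in $\Omega$. The number $N$ of elements $\gamma\in\Gamma$ with $\gamma C'\cap C'\neq\varnothing$ is finite. For any $y\in Y$, at most $N$ elements of $\Gamma$ send $y$ into $C'$: if $\gamma_0$ and $\gamma$ both do, then $\gamma\gamma_0^{-1}C'$ meets $C'$.

Since $\Gamma$ is a lattice, the Haar measure $\mu$ of $S$ is bi-invariant, and $S=\Gamma D$ for a Borel set $D$ of finite measure. As $WTx\subset C'$, we get
$$
\mu(WT)\leq\int_S\mathbf 1_{C'}(gx)\,d\mu(g)
\leq\int_D\sum_{\gamma\in\Gamma}\mathbf 1_{C'}(\gamma gx)\,d\mu(g)
\leq N\mu(D)<\infty.
$$
The sets $Wg$ with $g\in T$ lie in $WT$ and all have measure $\mu(W)>0$. A maximal pairwise disjoint family of them is therefore finite, say $Wg_1,\dots,Wg_k$. By maximality $T\subset\bigcup_iW^{-1}Wg_i$, which proves the claim.

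It follows that $\{g\in S:gx\in\Omega\}=\Gamma T$ is closed, being the product of a closed set and a compact set. It is also open and contains the identity. Since $S$ is connected, it equals $S$.
\end{proof}

\subsection{Transitivity of the syndetic hull}

Syndetic hulls of solvable linear groups were constructed by Fried and Goldman \cite[Section 1.6]{FG83}. We recall the standard construction, to make clear that the hull can be taken contractible.

\begin{lemma}\label{lem:hull}
Every discrete virtually solvable group $\Gamma\leq\Aff(\R^d)$ has a finite-index subgroup which is a uniform lattice in a closed contractible subgroup $S\leq\Aff(\R^d)$.
\end{lemma}

\begin{proof}
Passing to finite index, we may assume that the Zariski closure of $\Gamma$ is solvable and Zariski connected, and that its identity component $H$ for the usual topology contains $\Gamma$. The Zariski closure $U$ of $[\Gamma,\Gamma]$ is unipotent by the Lie--Kolchin theorem, hence contractible. It is normal in $H$ with abelian quotient, so $H/U\cong\R^a\times\T^b$. A discrete Zariski dense subgroup of a real unipotent group is cocompact \cite[Theorem 2.1]{Rag72}, and this applies to $\Gamma\cap U$. Thus $\Gamma U$ is closed, and the image $\Lambda$ of $\Gamma$ in $H/U$ is discrete, hence finitely generated.

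Passing to finite index again, we may assume that $\Lambda$ is torsion-free. It is then the graph of a homomorphism from a lattice of a subspace $V\subset\R^a$ to $\T^b$. Extend this to a continuous homomorphism $V\to\T^b$, and let $S\leq H$ be the preimage of the graph of the extension. Then $S/U\cong V$, so $S$ is contractible. Since $\Gamma\cap U$ is cocompact in $U$ and $\Lambda$ is cocompact in $S/U$, the group $\Gamma$ is cocompact in $S$.
\end{proof}

A smooth fibre bundle with contractible fibre over a closed manifold has a smooth section \cite{Ste51}. Applied to $\Gamma\backslash(\Omega\times Y)\to\Gamma\backslash\Omega$, this gives the following fact, which serves in both parts of the paper.

\begin{fact}\label{fact:map}
If $\Gamma$ divides $\Omega$ and acts smoothly on a contractible manifold $Y$, then there is a smooth $\Gamma$-equivariant map $\Omega\to Y$.
\end{fact}

Parallel volume is used only in the next lemma. It is a variant of the transitivity theorem of Goldman and Hirsch, and the homotopy in its proof is the idea behind their radiance obstruction \cite{GH84,GH86}.

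\begin{lemma}\label{lem:transitive}
Suppose that $\Gamma\leq\SL_d(\R)\ltimes\R^d$ divides a domain $\Omega$. Then every closed contractible subgroup $S\leq\Aff(\R^d)$ containing $\Gamma$ is transitive on $\R^d$.
\end{lemma}

\begin{proof}
By Fact \ref{fact:map}, there is a smooth map $\sigma\colon\Omega\to S$ with $\sigma(\gamma x)=\gamma\sigma(x)$. Fix $y\in\R^d$, and set
$$
f(x)=\sigma(x)y,\qquad F(x,t)=(1-t)x+tf(x).
$$
Affine maps preserve barycenters, so $F(\gamma x,t)=\gamma F(x,t)$. The standard volume form $\omega$ of $\R^d$ is $\Gamma$-invariant. Hence $F^*\omega$ descends to a closed $d$-form on the compact oriented manifold $(\Gamma\backslash\Omega)\times[0,1]$, and Stokes' formula gives
$$
\int_{\Gamma\backslash\Omega}f^*\omega=\int_{\Gamma\backslash\Omega}\omega>0.
$$
So $f$ is a local diffeomorphism near some point. Its image lies in the orbit $Sy$, which therefore has an interior point and is open. As $y$ was arbitrary, all orbits are open. Since $\R^d$ is connected, there is only one.
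\end{proof}

\subsection{Proof of Theorem \ref{thm:solvable}}

By Lemma \ref{lem:hull}, we may assume that $\Gamma$ is a lattice in a closed contractible group $S\leq\Aff(\R^d)$. This group preserves $\Omega$ by Proposition \ref{prop:invariant}, and is transitive on $\R^d$ by Lemma \ref{lem:transitive}. Hence $\Omega=\R^d$. \qed

\section{The rank-one case}\label{sec:rankone}

\subsection{Ellipsoids along a geodesic}

We identify $G$ with $\rho(G)$. Being connected and semisimple, it is a closed subgroup of $\SL_d(\R)$, and it is stable under transposition for a suitable inner product on $\R^d$ \cite{Mos55}. Fix such an inner product, with norm $|\cdot|$ and closed unit ball $B$. Let $K$ be the group of orthogonal elements of $G$, and let $X=G/K$ be the symmetric space, with base point $o=K$, distance $d_X$ and visual boundary $\partial_\infty X$. We use the following standard properties; see \cite{Ebe96}, and \cite{EO73} for the third. The last two are where rank one enters.

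\begin{enumerate}
\item The space $X$ is contractible, and $G$ acts properly on it by isometries. The geodesics through $o$ are the curves $t\mapsto e^{tZ}o$, where $Z$ is a symmetric element of the Lie algebra of $G$.
\item The space $X\cup\partial_\infty X$ is a closed ball on which $G$ acts continuously. If $p_n\to\xi\in\partial_\infty X$ and $d_X(p_n,p_n')$ is bounded, then $p_n'\to\xi$.
\item (Visibility.) For distinct $\xi,\eta\in\partial_\infty X$, there is a compact set $Q\subset X$ such that, whenever $p_n\to\xi$ and $q_n\to\eta$, the geodesic segment $[p_n,q_n]$ meets $Q$ for all large $n$.
\item The stabilizer of a point of $\partial_\infty X$ is a minimal parabolic subgroup $P=MAN$. Here $AN$ is closed, connected, solvable and normal in $P$, and $P/AN\cong M$ is compact.
\end{enumerate}

To a point $p=go$ of $X$ we attach the ellipsoid $B_p=gB$. It is well defined because $K$ preserves $B$, and $B_{gp}=gB_p$ for all $g\in G$. The proof of the next lemma splits $\R^d$ according to the sign of eigenvalues, as is done in \cite[Section 3.2]{DGH26b}.

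\begin{lemma}\label{lem:ellipsoids}
If $m$ lies on the segment $[p,q]$ of $X$, then $B_m\subset B_p+B_q$.
\end{lemma}

\begin{proof}
We may assume that $m=o$. Then $p=e^{sZ}o$ and $q=e^{-tZ}o$, with $Z$ symmetric and $s,t\geq0$. Given $u\in B$, let $u_+$ be its orthogonal projection to the sum of the eigenspaces of $Z$ with nonnegative eigenvalue, and let $u_-=u-u_+$. Then $|e^{-sZ}u_+|\leq|u_+|\leq1$ and $|e^{tZ}u_-|\leq|u_-|\leq1$. This means that $u_+\in B_p$ and $u_-\in B_q$.
\end{proof}

\subsection{Reduction to a parabolic subgroup}

Let $\Gamma\leq G\ltimes\R^d$ divide $\Omega$, and write $\Omega=\Gamma C$ with $C$ compact. Fact \ref{fact:map} provides a smooth map $\varphi\colon\Omega\to X$ with $\varphi(\gamma x)=L(\gamma)\varphi(x)$. There is $\varepsilon>0$ such that, for all $x\in\Omega$ and $v\in\varepsilon B_{\varphi(x)}$,
\begin{equation}\label{eq:step}
x+v\in\Omega\qquad\text{and}\qquad d_X\bigl(\varphi(x+v),\varphi(x)\bigr)\leq1.
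\end{equation}
Indeed, compactness gives an $\varepsilon$ that works for all $x\in C$, and the statement is invariant under $(x,v)\mapsto(\gamma x,L(\gamma)v)$.

We say that a sequence $(x_n)$ in $\Omega$ \emph{points to} $\xi\in\partial_\infty X$ if $\varphi(x_n)\to\xi$.

\begin{lemma}\label{lem:push}
If $(x_n)$ points to $\xi$, if $(y_n)$ points to $\eta$, and if $|y_n-x_n|$ is bounded, then $\xi=\eta$.
\end{lemma}

\begin{proof}
Suppose that $\xi\neq\eta$. Let $Q$ be the compact set given by visibility, and choose $r>0$ such that $rB\subset B_m$ for all $m\in Q$. Choose an integer $k\geq1$ such that $u_n=(y_n-x_n)/k$ lies in $\varepsilon rB$ for all $n$.

Consider any two sequences $(x_n')$ and $(y_n')$ pointing to $\xi$ and $\eta$ respectively. For large $n$, the segment $[\varphi(x_n'),\varphi(y_n')]$ meets $Q$. By Lemma \ref{lem:ellipsoids} and the symmetry of the ellipsoids, we can then write
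$$
u_n=v_n-w_n,\qquad v_n\in\varepsilon B_{\varphi(x_n')},\quad w_n\in\varepsilon B_{\varphi(y_n')}.
$$
By \eqref{eq:step}, the sequences $(x_n'+v_n)$ and $(y_n'+w_n)$, defined for large $n$, lie in $\Omega$ and still point to $\xi$ and $\eta$. Their difference is
$$
(y_n'+w_n)-(x_n'+v_n)=(y_n'-x_n')-u_n.
$$

Perform this operation $k$ times, starting from $(x_n)$ and $(y_n)$, whose difference is $ku_n$. The two resulting sequences point to $\xi$ and $\eta$, yet they coincide for large $n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
If $\Omega\neq\R^d$, some sequence $(x_n)$ in $\Omega$ converges to a point of $\R^d\setminus\Omega$. Write $x_n=\gamma_nc_n$ with $\gamma_n\in\Gamma$ and $c_n\in C$.

The sequence $\varphi(x_n)=L(\gamma_n)\varphi(c_n)$ is unbounded in $X$. Otherwise the linear parts $L(\gamma_n)$ would stay in a compact subset of $G$, and the translation parts $x_n-L(\gamma_n)c_n$ would be bounded. By discreteness, $\gamma_n$ would take finitely many values, so $x_n$ would stay in a compact subset of $\Omega$.

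After extraction, $(x_n)$ thus points to some $\xi\in\partial_\infty X$. For each $\gamma\in\Gamma$, the sequence $(\gamma x_n)$ points to $L(\gamma)\xi$. Both sequences converge in $\R^d$, so Lemma \ref{lem:push} gives $L(\gamma)\xi=\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rankone}}

We conclude as in \cite{DGH26b}. Where that paper uses a lemma of Milnor on amenable Lie groups, we use the following classical theorem of Auslander.

\begin{theorem}[{\cite[Theorem 8.24]{Rag72}}]\label{thm:auslander}
Let $R$ be a closed connected solvable normal subgroup of a Lie group $J$, and let $\Gamma\leq J$ be discrete. Then the closure of the image of $\Gamma$ in $J/R$ has solvable identity component.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rankone}]
By Proposition \ref{prop:fixed}, we may assume that $\Gamma$ lies in $J=P\ltimes\R^d$, where $P=MAN$ is a minimal parabolic subgroup. Take $R=AN\ltimes\R^d$. The closure of the image of $\Gamma$ in $J/R\cong M$ is a compact Lie group, so it has finitely many components. By Theorem \ref{thm:auslander}, it is virtually solvable. Since $R$ is solvable, $\Gamma$ is virtually solvable too. As $G\leq\SL_d(\R)$, Theorem \ref{thm:solvable} gives $\Omega=\R^d$.
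\end{proof}

\end{document}
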